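\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rank}{\operatorname{rank}}

\title{Polynomial-time estimation of low-rank distributions\\ under logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Topic models, bigram models and aggregated Markov chains describe a pair of symbols from an alphabet of size $d$ by a mixture of $r$ product distributions. Given $n$ observations, the optimal Kullback-Leibler risk is of order $d/n$ for fixed $r$, up to logarithmic factors. Efficient estimators are known to reach this rate when the probabilities are comparable to one another. Without that condition, their guarantees are of order $\sqrt{d/n}$. We give a polynomial-time estimator that attains the optimal rate for every such mixture. It is optimal up to logarithmic factors when $r$ is fixed, and up to a factor $n^{o(1)}$ when $r=o(\log n)$. The same rate holds for a Markov chain observed along one trajectory, with no mixing assumption. For log-linear models of fixed rank, the dependence on the size of the logits becomes polynomial instead of exponential. The procedure applies nuclear-norm penalization on a small, data-driven family of submatrices, each at its own noise level.
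\end{abstract}

\section{Introduction}

Many data sets are large two-way tables of counts, such as words in documents, consecutive words in a text, or transitions between states. A standard model states that the two symbols are independent given a latent variable with $r$ values \cite{Hof}. Equivalently, their joint law $P$ is a $d\times d$ matrix of nonnegative rank at most $r$. Such models are usually assessed by their logarithmic loss, whose excess is the Kullback-Leibler divergence. This loss is sensitive to small probabilities, which are common in these tables.

The statistical question is well understood. Falahatgar, Ohannessian and Orlitsky \cite{FOO} showed that the global minimizer of a smoothed likelihood has risk of order $rd/n$, up to logarithmic factors. Their criterion is not convex, and their algorithm is only guaranteed to reach stationary points. This leaves the question of whether the rate can be attained in polynomial time.

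Efficient methods have so far given two kinds of guarantee. The first is a fast rate for matrices whose entries are comparable. For binary matrix completion, Lafond, Klopp, Moulines and Salmon \cite{LKMS} obtained a Kullback-Leibler bound of order $rd\log(d)/n$ by nuclear-norm penalization, improving on the square-root rate of \cite{DPBW}. Related bounds are known for choice models \cite{NOTX}, compositional data \cite{CZL} and Markov chains \cite{ZLWZ}. Their constants grow polynomially with the ratio of the largest probability to the smallest (nonzero) one. For a logistic link, they are thus exponential in the size of the logits.

The second kind of guarantee allows arbitrary entries, but concerns a weaker loss. Following \cite{HKKV}, Jain and Orlitsky \cite{JO} obtained the rate $\sqrt{rd/n}$ in total variation, up to logarithmic factors; see also \cite{CKT}. After smoothing, this gives a Kullback-Leibler bound of the same order, which is only the square root of the optimal one. We know of no better polynomial-time guarantee for general mixtures of fixed rank.

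In this paper we answer the question positively for every fixed rank. We also attain the optimal power of $n$ whenever $r=o(\log n)$. No lower bound on the probabilities, separation of the components or condition number is needed. Our bound is exponential in $r$, so the question remains open for $r$ of order $\log n$ and above.

Our starting point is the principle behind \cite{LKMS}, which appears for the squared loss in \cite{KLT}. A nuclear-norm penalty set at the operator norm of the score gives a fast rate, and this operator norm is governed by the row and column masses. A single penalty cannot suit both large and small probabilities. We therefore apply the principle on rectangles where these masses are small. The difficulty is that the rectangles are unknown, and in general they cannot be read off the marginals of $P$. We show that the fit at one probability level reveals a few rectangles that cover nearly all the entries of the next level. Errors add across levels, rather than multiply.

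Several ingredients are classical. Discarding heavy rows to control a random matrix goes back at least to \cite{FO}, and \cite{JO,CKT} rescale or partition the table according to its marginals. We also use greedy covering \cite{NWF} and the representation of a Markov chain by independent arrays \cite{Bil}. The new part is the recursive construction of the rectangles.

\subsection*{Notation}
Throughout, $2\le d\le n$, $1\le r\le d$, and $C$ is a universal constant that may change from line to line. We write $\|X\|_{\sigma,1}$, $\|X\|_{\sigma,2}$ and $\|X\|_{\sigma,\infty}$ for the nuclear, Frobenius and operator norms, and $\|X\|_\infty$ for the largest absolute entry. A \emph{rectangle} is a set $I\times J\subset[d]^2$. We put $X(I,j)=\sum_{i\in I}X_{ij}$ and $X(i,J)=\sum_{j\in J}X_{ij}$. For nonnegative arrays of the same size,
\[
D(M,M')=\sum_e\Big(M_e\log\frac{M_e}{M'_e}-M_e+M'_e\Big).
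\]
For probability distributions this is the Kullback-Leibler divergence $\KL$.

\section{Main results}

We first consider independent counts $Y_{ij}\sim\mathrm{Poisson}(M_{ij})$, where $\sum_{i,j}M_{ij}\le n$. The other observation models will be reduced to this one. On a rectangle $\mathsf R$, a count matrix $Y'$ is denoised by
\begin{equation}\label{eq:fit}
\hat X_{\mathsf R}=\operatorname*{arg\,min}_{X\in\mathbb R^{\mathsf R}}\ \tfrac12\|Y'_{\mathsf R}-X\|_{\sigma,2}^2+\lambda\|X\|_{\sigma,1}.
\end{equation}
Our estimator $\hat M$ combines such fits. The rectangles and penalties are specified in Section~\ref{sec:impl}. The analysis uses two assumptions.

\begin{assumption}\label{A1}
For some $F\ge1$, the columns can be partitioned into at most $K$ classes such that, whenever $j$ and $j'$ are in the same class,
\[
M_{ij}\le F\,(M_{ij'}+1/d)\qquad\text{for all }i\in[d].
\]
\end{assumption}

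\begin{assumption}\label{A2}
For some $\rho\ge1$, there is a matrix $A$ with $\rank(A)\le\rho$ and $\|M-A\|_{\sigma,2}\le1$.
\end{assumption}

Assumption~\ref{A1} compares entries in the same row and the same class only. The entries of $M$ may still vary over any number of orders of magnitude, and may vanish. The estimator is given $K$ and $F$, but not the classes. All proofs are in the appendix.

\begin{theorem}\label{th1}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, and let $\ell\ge60\log n$. The estimator $\hat M$ is computable in polynomial time, and with probability at least $1-e^{-\ell/5}$,
\[
D(M,\hat M)\le C\,K\rho F^3\,\ell\,d\log^6n .
\]
\end{theorem}

Now let $Y$ count $n$ independent draws from a distribution $P$ on $[d]^2$, and let $\hat P$ be $\hat M$ divided by its total mass. Every mixture of product distributions satisfies the two assumptions with suitable parameters. This gives our main result, in which
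\[
\Lambda_r=C^r\Big(1+\frac{\log n}{r}\Big)^{r}.
\]

\begin{theorem}\label{th2}
Let $P$ be any distribution on $[d]^2$ of nonnegative rank at most $r$. With probability at least $1-n^{-10}$, and also in expectation,
\[
\KL(P,\hat P)\le\Lambda_r\,\frac{d\log^7n}{n}.
\]
If $P$ is a mixture of $r$ product distributions and each column has positive mass under at most $q$ of them, then $\Lambda_r$ can be replaced by $r^{q+1}(C\log n)^{q}$.
\end{theorem}

By the chain rule, the same bound holds for the conditional law of the column given the row, averaged over the rows. This is the loss studied in \cite{FOO}. The next result treats low rank on the logarithmic scale.

\begin{theorem}\label{th3}
Let $P_{ij}=\exp(\alpha_i+\beta_j+X_{ij})$ be a distribution on $[d]^2$, where $\alpha$ and $\beta$ are arbitrary, $\rank(X)\le r$ and $\|X\|_\infty\le\gamma$. With probability at least $1-n^{-10}$, and also in expectation,
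\[
\KL(P,\hat P)\le\big(C(\gamma+\log n)\big)^{2r}\,\frac{d\log^8n}{n}.
\]
\end{theorem}

Finally, the observations need not be independent.

\begin{theorem}\label{th4}
Let $X_0,\dots,X_n$ be a Markov chain on $[d]$ with any initial law, whose transition matrix $Q$ has nonnegative rank at most $r$. Let $n_x=|\{1\le t\le n-1:X_t=x\}|$. There is a polynomial-time estimator $\hat Q$ such that, with probability at least $1-1/n$,
\[
\sum_{x\in[d]}\frac{n_x}{n}\,\KL(Q_{x\cdot},\hat Q_{x\cdot})\le\Lambda_r\,\frac{d\log^7n}{n}.
\]
\end{theorem}

\begin{remark}
Already for $r=1$, the problem contains the estimation of an arbitrary distribution on $d$ letters, whose minimax risk is of order $d/n$. Theorem~\ref{th2} is therefore optimal up to logarithmic factors for fixed $r$. It is optimal up to a factor $n^{o(1)}$ for $r=o(\log n)$, since then $\Lambda_r=n^{o(1)}$. For fixed $r$, and up to logarithms, accuracy $\varepsilon$ requires $d/\varepsilon$ observations, against the $d/\varepsilon^2$ that follow from \cite{JO}.

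Theorem~\ref{th3} replaces the factor $e^{c\gamma}$ of nuclear-norm analyses such as \cite{LKMS,NOTX} by a polynomial in $\gamma$, at the price of a worse dependence on $r$. Theorem~\ref{th4} drops the bounds on the entries and the mixing condition of \cite{ZLWZ}. On the other hand, \cite{JO,ZLWZ} only need the ordinary rank to be small, and their bounds are polynomial in it.
\end{remark}

\section{Implementation}\label{sec:impl}

\textbf{Parameters}\quad Set
\[
L=4F,\qquad S=\lceil\log_L(nd)\rceil,\qquad T=\lfloor\log_2d\rfloor+1,\qquad K'=\lceil2K\log d\rceil+1 .
\]
For $0\le s\le S$, define the level, the mass bound and the penalty by
\[
\tau_s=\frac{\ell}{d}\,L^{S-s},\qquad v_s=640F^2d\,\tau_s,\qquad\lambda_s=3\sqrt{v_s\ell}.
\]
Each unit of count is sent, independently and uniformly, to one of $B=S+1+2ST$ batches. In the Poisson model the batches are independent Poisson matrices with mean $\bar M=M/B$.

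At level $s$ we keep a list $\mathcal R_s$ of rectangles, their union $U_s$, and an estimate $Z^s$ of $\bar M$ on $U_s$. The rectangles of the next level are proposed by single columns, which we call pivots. A pivot starts from the rows where it appears to be small. It selects the columns that are small on these rows, and then defers the rows that are too heavy on the selected columns.

\medskip
\noindent\textbf{Algorithm 1: rectangles proposed by the pivot $y$ at level $s$.}
Put $\theta=\tau_s$ and
\[
I_0=\{i:(i,y)\in U_s,\ Z^s_{iy}\le2\theta\}.
\]
For $t=0,\dots,T-1$, and as long as $\theta|I_t|\ge\ell$, do the following.
\begin{enumerate}
\item With a new batch $Y'$, set $J_t=\{j\in[d]:Y'(I_t,j)\le10F\theta|I_t|\}$.
\item With another new batch $Y''$, set $I_{t+1}=\{i\in I_t:Y''(i,J_t)>80F\theta d\}$.
\item Propose the rectangle $(I_t\setminus I_{t+1})\times J_t$.
\end{enumerate}
All pivots use the same two batches for a given pair $(s,t)$. Let $V_y$ be the union of the rectangles proposed by $y$.

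\medskip
\noindent\textbf{Algorithm 2: the estimator.}
Start with $\mathcal R_0=\{[d]^2\}$. For $s=0,\dots,S$, do the following.
\begin{enumerate}
\item With a new batch, compute \eqref{eq:fit} with $\lambda=\lambda_s$ on each rectangle of $\mathcal R_s$. For $e\in U_s$, let $Z^s_e$ be the positive part of the fit from the first rectangle containing $e$. If $s=S$, leave the loop.
\item Form the target set $\mathcal T_s=\{e\in U_s:Z^s_e\le2\tau_{s+1}\}$, and run Algorithm 1 for every pivot.
\item Select $K'$ pivots greedily. Each time, choose $y$ so that $V_y$ contains the largest number of targets not yet covered. Let $\mathcal R_{s+1}$ be the set of rectangles proposed by the selected pivots.
\end{enumerate}
For each entry $e$, let $s(e)$ be the largest $s$ with $e\in U_s$. Return
\[
\hat M_e=\min\big(BZ^{s(e)}_e,\,n\big)+1/d .
\]

\noindent\textbf{Cost}\quad Problem \eqref{eq:fit} is solved by soft-thresholding the singular values. After the counts have been split, the procedure uses $O(K\log^3n)$ singular value decompositions and $O(Kd^3\log^3n)$ further operations. Singleton classes always satisfy Assumption~\ref{A1}, so we may take $K\le d$. The running time is thus polynomial for every rank. The constants have not been optimized, and we report no numerical experiments.

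\section{Conclusion and future work}

For mixtures of a fixed number of product distributions, the optimal Kullback-Leibler rate can be attained in polynomial time up to logarithmic factors, however small some probabilities may be. The same holds for Markov chains of fixed nonnegative rank, whether or not they mix. Two questions remain. We do not know whether $\Lambda_r$ can be made polynomial in $r$ and $\log n$ for all mixtures. Nor do we know whether the fast rate is attainable efficiently under a bound on the ordinary rank alone, since the number of classes in Assumption~\ref{A1} can then be large.

\section{Appendix}

\subsection{Proof of Theorem \ref{th1}}\label{sec:proof1}

The matrix $\bar M=M/B$ also satisfies Assumptions~\ref{A1} and~\ref{A2}. Note that $\tau_s\ge\ell/d\ge1/d$ and $v_s\ge\ell$ for all $s$. Call a rectangle \emph{$s$-light} if every row sum and column sum of $\bar M$ within it is at most $v_s$. The full square is $0$-light, because $v_0\ge n$.

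\medskip
\noindent\textbf{The good event.} Each comparison in steps 1 and 2 of Algorithm 1 tests a Poisson count, of mean $\mu$ say, against a threshold $2b$. Here $b=5F\theta|I_t|$ or $b=40F\theta d$, so $b\ge\ell$. Call the test \emph{correct} if
\begin{equation}\label{eq:test}
\text{count}\le2b\ \Rightarrow\ \mu\le4b,\qquad\text{count}>2b\ \Rightarrow\ \mu>b .
\end{equation}
Call a fit on $\mathsf R\in\mathcal R_s$ \emph{correct} if either $\mathsf R$ is not $s$-light, or its batch satisfies $\|(Y'-\bar M)_{\mathsf R}\|_{\sigma,\infty}\le2\sqrt{v_s\ell}$.

The sets involved in a test or a fit depend on earlier batches only. By Lemma~\ref{lem:dev}, each is therefore incorrect with conditional probability at most $e^{-\ell/3}$. Since $S,T,d\le n$, there are at most $2Sd^2T+SdT+1\le n^6$ tests and fits. All are correct with probability at least $1-n^6e^{-\ell/3}\ge1-e^{-\ell/5}$. We work on this event.

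\medskip
\noindent\textbf{Error at one level.} By Lemma~\ref{lem:peel}, every rectangle of $\mathcal R_s$ is $s$-light. On such a rectangle, $\|(Y'-A/B)_{\mathsf R}\|_{\sigma,\infty}\le2\sqrt{v_s\ell}+1\le\lambda_s$. Lemma~\ref{lem:svt} gives
\[
\|\hat X_{\mathsf R}-\bar M_{\mathsf R}\|_{\sigma,2}^2\le\big(\sqrt{8\rho}\,\lambda_s+1\big)^2\le16\rho\lambda_s^2=144\rho\,v_s\ell .
\]
There are at most $K'T$ rectangles, and taking positive parts does not increase the error. Writing $\Delta^s_e=Z^s_e-\bar M_e$, we obtain
\begin{equation}\label{eq:level}
\sum_{e\in U_s}(\Delta^s_e)^2\le E\tau_s,\qquad E=144\cdot640\,F^2K'T\rho\,\ell d .
\end{equation}

\noindent\textbf{Small entries that are not covered.} Let
\[
N_s=|\{e\notin U_s:\bar M_e\le\tau_s\}|,
\]
so that $N_0=0$. Fix $s<S$. An entry counted by $N_{s+1}$ is of one of three kinds.
\begin{itemize}
\item It is outside $U_s$. There are at most $N_s$ such entries.
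\item It is in $U_s\setminus\mathcal T_s$. Then $\Delta^s_e>\tau_{s+1}$, so by \eqref{eq:level} there are at most $LE/\tau_{s+1}$ such entries.
\item It is in $\mathcal T_s\setminus U_{s+1}$. By Lemma~\ref{lem:cover} there are at most $N_s+2LE/\tau_{s+1}$ such entries.
\end{itemize}
Since $\tau_{s+1}=\tau_s/L$ and $L\ge4$, it follows that $\tau_{s+1}N_{s+1}\le\frac12\tau_sN_s+3LE$. By induction,
\begin{equation}\label{eq:missed}
\tau_sN_s\le6LE\qquad(0\le s\le S).
\end{equation}

\noindent\textbf{Summing over the levels.} Let $z,m\ge0$ and $\tau>0$. The quantity $(\sqrt z-\sqrt m)^2$ is at most $(z-m)^2/m$. It is also at most $|z-m|\le\tau+(z-m)^2/\tau$. Hence
\begin{equation}\label{eq:hel}
(\sqrt z-\sqrt m)^2\le\frac{(z-m)^2}{\tau}+\tau\,\mathbf 1\{m\le\tau\}.
\end{equation}
Apply this with $z=Z^{s(e)}_e$ and $m=\bar M_e$. For the entries with $s(e)=s<S$, take $\tau=\tau_{s+1}$. These entries are outside $U_{s+1}$, so by \eqref{eq:level} and \eqref{eq:missed} they contribute at most $LE+\tau_{s+1}N_{s+1}\le7LE$. For the entries with $s(e)=S$, take $\tau=\tau_S$. They contribute at most $E+d^2\tau_S=E+\ell d\le2E$. Therefore
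\[
\sum_e\Big(\sqrt{Z^{s(e)}_e}-\sqrt{\bar M_e}\Big)^2\le7(S+1)LE .
\]
Truncation at $n$ does not increase the error, since $M_e\le n$. Adding $1/d$ moves each square root by at most $d^{-1/2}$. Thus
\[
\sum_e\big(\sqrt{\hat M_e}-\sqrt{M_e}\big)^2\le14B(S+1)LE+2d .
\]
Finally $M_e/\hat M_e\le nd$, so Lemma~\ref{lem:kl}(i) bounds $D(M,\hat M)$ by $C\log n$ times this quantity. We conclude with $B\le C\log^2n$, $S+1\le C\log n$ and $K'T\le CK\log^2n$. \qed

\subsection{Proof of Theorems \ref{th2} and \ref{th3}}

Take $M=nP$ and $\ell=60\log n$. The counts of $n$ draws have the law of the Poisson model conditioned on the total being $n$. By Stirling's bound,
\begin{equation}\label{eq:stirling}
\mathbb P(\mathrm{Poisson}(k)=k)\ge\frac1{e\sqrt k}\qquad(k\ge1).
\end{equation}
The conclusion of Theorem~\ref{th1} therefore fails with probability at most $e\sqrt n\,n^{-12}\le n^{-10}$. When it holds, Lemma~\ref{lem:kl}(ii) gives
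\begin{equation}\label{eq:iid}
\KL(P,\hat P)\le CK\rho F^3\,\frac{d\log^7n}{n}.
\end{equation}
All entries of $\hat P$ are at least $n^{-5}$, so $\KL(P,\hat P)\le5\log n$ in every case. Hence \eqref{eq:iid} also holds in expectation. It remains to choose $K$, $F$ and $\rho$.

For Theorem~\ref{th2}, take $\rho=r$ and $F=e^r$. Lemma~\ref{lem:mix} allows $K=(2+3\log(n)/r)^r$, and then $CK\rho F^3\le\Lambda_r$. For the second claim, take $F=2$ and use the second part of the same lemma. For Theorem~\ref{th3}, use Lemma~\ref{lem:loglin}. \qed

\subsection{Proof of Theorem \ref{th4}}

Normalizing a nonnegative factorization, write $Q_{xy}=\sum_{z=1}^ra(x,z)b(z,y)$, where $a(x,\cdot)$ and $b(z,\cdot)$ are probability vectors. The chain can be generated with latent variables, by drawing $H_t\sim a(X_t,\cdot)$ and then $X_{t+1}\sim b(H_t,\cdot)$.

Fix a parity. Let $Y$ count the pairs $(X_t,X_{t+1})$ over the times $1\le t\le n-1$ of this parity. Run Algorithm 2 on $Y$ with $\ell=60r\log n$, and with $K$ and $F$ as in the first claim of Theorem~\ref{th2}. Normalize the rows of $\hat M$ to obtain a transition matrix $\tilde Q$. Its entries are at least $n^{-4}$.

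Given the past up to $H_{t-1}=z$, the law of $(X_t,X_{t+1},H_{t+1})$ depends only on $z$. Its first two coordinates have law $b(z,x)Q_{xy}$. We may therefore draw in advance $r$ independent sequences of i.i.d.\ triples, one for each $z$. At each time $t$ of our parity, we read the next unused triple of sequence $H_{t-1}$.

For $k\in\mathbb N^r$ with $\sum_zk_z\le n$, let $Y^k$ count the pairs among the first $k_z$ triples of sequence $z$, summed over $z$. Then $Y=Y^k$ for some random $k$.

Now fix $k$. If each $k_z$ is replaced by an independent Poisson variable of mean $k_z$, then $Y^k$ follows the Poisson model with mean
\[
M^k_{xy}=\nu_xQ_{xy},\qquad\nu_x=\sum_zk_zb(z,x).
\]
This matrix has nonnegative rank at most $r$ and mass at most $n$. Apply Theorem~\ref{th1}, Lemma~\ref{lem:mix}, and Lemma~\ref{lem:kl}(ii) row by row. Apply also Lemma~\ref{lem:dev}(i) to each row total, with $b=\max(\nu_x,\ell)$. With probability at least $1-2e^{-\ell/5}$,
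\begin{equation}\label{eq:markov}
\sum_x\nu_x\KL(Q_{x\cdot},\tilde Q_{x\cdot})\le\Lambda_r\,d\log^7n,\qquad Y^k(x,[d])\le2\nu_x+2\ell\quad\text{for all }x,
\end{equation}
where $\tilde Q$ is computed from $Y^k$. The extra factor $r$ in $\ell$ has been absorbed in $\Lambda_r$.

By \eqref{eq:stirling}, returning to the fixed lengths $k_z$ multiplies the failure probability by at most $(e\sqrt n)^r$. There are at most $(n+1)^r$ vectors $k$, and $(n+1)e\sqrt n\le n^4$. So \eqref{eq:markov} holds for all $k$ simultaneously, and in particular for the realized one, with probability at least $1-2n^{4r}n^{-12r}\ge1-2n^{-8}$. On this event,
\[
\sum_xY(x,[d])\,\KL(Q_{x\cdot},\tilde Q_{x\cdot})\le2\Lambda_r\,d\log^7n+8\ell d\log n .
\]
Carry this out for both parities. For each state $x$, let $\hat Q_{x\cdot}$ be the row obtained from the parity at which $x$ is visited more often. For that parity $n_x\le2Y(x,[d])$. Adding the two bounds and enlarging the constant in $\Lambda_r$ proves the theorem, since $4n^{-8}\le1/n$. \qed

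\subsection{Covering by Light Rectangles}

In this subsection all tests are correct in the sense of \eqref{eq:test}. We fix $s<S$ and write $\theta=\tau_s$ and $\tau=\tau_{s+1}$, so that $\theta=4F\tau=L\tau$.

\begin{lemma}\label{lem:peel}
Every rectangle proposed by Algorithm 1 at level $s$ is $(s+1)$-light. Moreover, $|I_{t+1}|\le|I_t|/2$ at each executed step.
\end{lemma}

\begin{proof}
By \eqref{eq:test}, each $j\in J_t$ satisfies $\bar M(I_t,j)\le20F\theta|I_t|$. Likewise, each $i\in I_t\setminus I_{t+1}$ satisfies $\bar M(i,J_t)\le160F\theta d$. Both bounds are at most $160F\theta d=v_{s+1}$.

The mass of $I_t\times J_t$ is at most $20F\theta d\,|I_t|$. Each row of $I_{t+1}$ has mass greater than $40F\theta d$ on $J_t$. Hence $|I_{t+1}|\le|I_t|/2$.
\end{proof}

For a pivot $y$, define
\[
u_y=|\{i:(i,y)\notin U_s,\ \bar M_{iy}\le\theta\}|,\qquad w_y=\sum_{i:(i,y)\in U_s}(\Delta^s_{iy})^2 .
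\]
Then $\sum_yu_y=N_s$, and $\sum_yw_y\le E\theta$ by \eqref{eq:level}.

\begin{lemma}\label{lem:pivot}
Let $\mathcal C$ be a class of Assumption~\ref{A1}, and let $y\in\mathcal C$. The number of entries $(i,j)\notin V_y$ with $j\in\mathcal C$ and $\bar M_{ij}\le3\tau$ is at most
\[
|\mathcal C|\Big(u_y+\frac{2w_y}{\theta^2}+\frac{\ell}{\theta}\Big).
\]
\end{lemma}

\begin{proof}
Call a row $i$ \emph{relevant} if $\bar M_{ij}\le3\tau$ for some $j\in\mathcal C$. For such a row, Assumption~\ref{A1} gives $\bar M_{iy}\le F(3\tau+1/d)\le\theta$. It therefore belongs to $I_0$, unless $(i,y)\notin U_s$ or $\Delta^s_{iy}>\theta$. So at most $u_y+w_y/\theta^2$ relevant rows are outside $I_0$.

For $i\in I_0$ we have
\[
\bar M_{iy}\le2\theta+|\Delta^s_{iy}|\le3\theta+(\Delta^s_{iy})^2/\theta .
\]
By Assumption~\ref{A1} and $1/d\le\theta$, every $I\subset I_0$ and every $j\in\mathcal C$ satisfy
\begin{equation}\label{eq:class}
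\bar M(I,j)\le F\big(4\theta|I|+w_y/\theta\big).
\end{equation}
Let $t^*$ be the first $t$ with $|I_t|<\max(w_y/\theta^2,\ell/\theta)$. It exists, because either the algorithm stops early or, by Lemma~\ref{lem:peel}, $I_T$ is empty.

For $t<t^*$, step $t$ is executed, and \eqref{eq:class} gives $\bar M(I_t,j)\le5F\theta|I_t|$ for all $j\in\mathcal C$. By \eqref{eq:test}, $\mathcal C\subset J_t$. Consequently
\[
(I_0\setminus I_{t^*})\times\mathcal C\subset V_y .
\]
The entries to be counted thus lie in relevant rows outside $I_0$, or in rows of $I_{t^*}$. There are at most $u_y+2w_y/\theta^2+\ell/\theta$ such rows.
\end{proof}

\begin{lemma}\label{lem:cover}
We have $|\mathcal T_s\setminus U_{s+1}|\le N_s+2LE/\tau$.
\end{lemma}

\begin{proof}
We first exhibit at most $K$ pivots that cover most targets. A target with $\bar M_e>3\tau$ has $|\Delta^s_e|>\tau$. By \eqref{eq:level}, there are at most $E\theta/\tau^2=LE/\tau$ such targets.

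In each class $\mathcal C$, choose the pivot that minimizes $u_y+2w_y/\theta^2$. This minimum is at most the average over $\mathcal C$. By Lemma~\ref{lem:pivot}, the chosen pivots miss at most
\[
\sum_{y\in[d]}\Big(u_y+\frac{2w_y}{\theta^2}+\frac\ell\theta\Big)\le N_s+\frac{2E+\ell d}{\theta}\le N_s+\frac{LE}{\tau}
\]
of the other targets. The total number $N^*$ of targets that they miss is therefore at most $N_s+2LE/\tau$.

Suppose that $N>N^*$ targets are uncovered at some stage of the greedy selection. One of the pivots above covers at least $(N-N^*)/K$ of them. Each greedy step therefore multiplies the excess $(N-N^*)_+$ by at most $1-1/K$. After $K'$ steps the excess is at most $d^2e^{-K'/K}<1$. It is an integer, so it is zero.
\end{proof}

\subsection{Structure of the Models}

\begin{lemma}\label{lem:mix}
Let $M$ have nonnegative rank at most $r$ and mass at most $n$, and let $F>1$. Then Assumption~\ref{A1} holds with $K=(2+3\log_Fn)^r$. If each column is nonzero in at most $q$ of the $r$ rank-one terms, it holds with $K=(r(2+3\log_Fn))^q$.
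\end{lemma}

\begin{proof}
Write $M_{ij}=\sum_{k=1}^ra_k(i)b_k(j)$, where each $a_k$ is a probability vector and $0\le b_k(j)\le n$. Cover $[0,n]$ by the interval $[0,1/(rd)]$ and the intervals $(F^{m-1}/(rd),F^m/(rd)]$, $m\ge1$. Since $rdn\le n^3$, at most $2+3\log_Fn$ intervals are needed.

Put $j$ and $j'$ in the same class if $b_k(j)$ and $b_k(j')$ lie in the same interval for every $k$. Then $b_k(j)\le Fb_k(j')+1/(rd)$, and hence $M_{ij}\le FM_{ij'}+1/d$. Counting the possible lists of intervals gives both values of $K$.
\end{proof}

\begin{lemma}\label{lem:loglin}
In the setting of Theorem~\ref{th3}, $M=nP$ satisfies Assumptions~\ref{A1} and~\ref{A2} with
\[
F=15,\qquad K=(1+4\gamma)^r(2+2\log_2n),\qquad\rho=(8\gamma+\log n+2)^r .
\]
\end{lemma}

\begin{proof}
The columns of $X$ lie in a sup-norm ball of radius $\gamma$, inside a space of dimension at most $r$. By the usual volume argument, they can be split into at most $(1+4\gamma)^r$ groups of sup-norm diameter at most $1$. Let $c_j=M([d],j)$. Within a group, $M_{ij}/c_j\le e^2M_{ij'}/c_{j'}$.

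Split each group further, according to whether $c_j\le1/d$ or, if not, according to the interval $(2^{m-1}/d,2^m/d]$ containing $c_j$. In the first case $M_{ij}\le1/d$. In the second, $M_{ij}\le2e^2M_{ij'}$. This proves Assumption~\ref{A1}.

Let $p$ be the Taylor polynomial of the exponential of degree $k=\lceil8\gamma+\log n\rceil$. For $|x|\le\gamma$,
\[
|e^x-p(x)|\le e^\gamma\Big(\frac{e\gamma}{k+1}\Big)^{k+1}\le e^{\gamma-k-1}\le\frac{e^x}{n}.
\]
So $A_{ij}=ne^{\alpha_i+\beta_j}p(X_{ij})$ satisfies $|A_{ij}-M_{ij}|\le M_{ij}/n$, which gives $\|A-M\|_{\sigma,2}\le1$. Write $X_{ij}=\langle\xi_i,\eta_j\rangle$ with $\xi_i,\eta_j\in\mathbb R^r$. Expanding $p(X_{ij})$ in monomials of $\xi_i$ shows that $\rank(A)\le(k+1)^r$.
\end{proof}

\subsection{Singular Value Thresholding and Divergences}

The following bound is standard; see \cite{KLT} for sharper forms.

\begin{lemma}\label{lem:svt}
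Let $\hat X$ minimize $\frac12\|Y-X\|_{\sigma,2}^2+\lambda\|X\|_{\sigma,1}$. If $\rank(A)\le\rho$ and $\|Y-A\|_{\sigma,\infty}\le\lambda$, then $\|\hat X-A\|_{\sigma,2}^2\le8\rho\lambda^2$.
\end{lemma}

\begin{proof}
The matrix $\hat X$ is obtained by soft-thresholding the singular values of $Y$ at $\lambda$, so $\|\hat X-Y\|_{\sigma,\infty}\le\lambda$. By Weyl's inequality, at most $\rho$ singular values of $Y$ exceed $\lambda$. Thus $\hat X-A$ has rank at most $2\rho$ and operator norm at most $2\lambda$.
\end{proof}

\begin{lemma}\label{lem:kl}
(i) For $a\ge0$ and $b>0$,
\[
D(a,b)\le\big(9+4\log_+(a/b)\big)(\sqrt a-\sqrt b)^2 .
\]
(ii) For nonnegative arrays $u,u'$ with positive total masses $|u|,|u'|$,
\[
|u|\,\KL\big(u/|u|,\,u'/|u'|\big)\le D(u,u').
\]
\end{lemma}

\begin{proof}
If $a\le4b$, then $D(a,b)\le(a-b)^2/b\le9(\sqrt a-\sqrt b)^2$. If $a>4b$, then $D(a,b)\le a\log(a/b)$ and $a\le4(\sqrt a-\sqrt b)^2$. This proves (i). In (ii), the difference between the two sides is $D(|u|,|u'|)\ge0$.
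\end{proof}

\subsection{Deviations of Poisson Counts}

\begin{lemma}\label{lem:dev}
Let $\ell\ge60\log n$.

(i) Let $W\sim\mathrm{Poisson}(\mu)$ and $b\ge\ell$. If $\mu\le b$, then $\mathbb P(W>2b)\le e^{-\ell/3}$. If $\mu>4b$, then $\mathbb P(W\le2b)\le e^{-\ell/3}$.

(ii) Let $Y'$ have at most $d$ rows and at most $d$ columns, and independent Poisson entries. Suppose that all row and column sums of $\mathbb EY'$ are at most $v$, where $v\ge\ell$. Then
\[
\mathbb P\big(\|Y'-\mathbb EY'\|_{\sigma,\infty}>2\sqrt{v\ell}\big)\le e^{-\ell/3}.
\]
\end{lemma}

\begin{proof}
Chernoff's inequality bounds the two probabilities in (i) by $e^{-b/3}$ and $e^{-\mu/8}$ respectively.

For (ii), we use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro}. It states that independent centered $d_1\times d_2$ matrices $W_k$, with $\|W_k\|_{\sigma,\infty}\le1$ and with $\sum_k\mathbb EW_kW_k^\top$ and $\sum_k\mathbb EW_k^\top W_k$ of operator norm at most $v$, satisfy
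\[
\mathbb P\Big(\Big\|\sum_kW_k\Big\|_{\sigma,\infty}>t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2/2}{v+t/3}\Big).
\]
Replace each entry $Y'_{ij}$ by a sum of $N$ independent Bernoulli variables with mean $\mathbb EY'_{ij}/N$. Each centered variable contributes a matrix with one nonzero entry, of modulus at most $1$. The two variance matrices are diagonal, and are bounded by the row sums and the column sums of $\mathbb EY'$. The inequality therefore applies, and it passes to the Poisson limit as $N\to\infty$.

For $t=2\sqrt{v\ell}$ we have $t/3\le2v/3$. The bound is then at most $2d\,e^{-6\ell/5}\le e^{-\ell/3}$.
\end{proof}

\end{document}
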